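\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{booktabs,multirow,paralist}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\lazy}{\textsc{Lazy}}
\newcommand{\eol}{\textsc{EarlyOrLate}}
\newcommand{\rew}{\textsc{Rewind}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\DontPrintSemicolon

\begin{document}
\title{Beating the lazy algorithm for open online dial-a-ride}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Open online dial-a-ride asks to route a server through a metric space so that
transportation requests, revealed over time, are completed as early as possible.
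The best known competitive ratios are $2.457$ on general metric spaces and $2.366$ on
the half-line. Both are attained by the algorithm \lazy, which cannot do better.
We give a deterministic algorithm with competitive ratio $12/5$ on general metric
spaces and $7/3$ on the half-line, for every capacity. If preemption is allowed or the
capacity is unbounded, a second algorithm achieves $(4+\sqrt7)/3\approx2.215$.
This includes open online TSP, for which the best known bound on general metric spaces
was $1+\sqrt2\approx2.414$.
\end{abstract}

\section{Introduction}

An instance of the open online dial-a-ride problem consists of a metric space $(M,d)$
with an \emph{origin} $O\in M$ and a finite sequence of \emph{requests}. A request
$(a,b;t)$ becomes known at its \emph{release time} $t\ge0$. It has to be loaded at its
\emph{starting position} $a$, not before time $t$, and delivered to its
\emph{destination} $b$. This is the task of a single server, which is in $O$ at time
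$0$, moves with speed at most $1$, and carries at most $c\in\N\cup\{\infty\}$ requests
at once. The cost is the time of the last delivery. The problem is called \emph{open}
because the server need not return to the origin. As usual, any two points of $M$ are
joined by a path whose length is their distance, and the server may stop or turn
anywhere on its way.

Unless stated otherwise, the problem is \emph{non-preemptive}: a request can only be
unloaded at its destination. In the \emph{preemptive} version, it may be set down
anywhere and collected again later. The special case in which $a=b$ for all requests is
the open \emph{online travelling salesperson problem (TSP)}.

All algorithms in this paper are deterministic. The \emph{competitive ratio} of an
algorithm is the supremum, over all instances, of its cost divided by the cost of an
optimal offline solution. As is customary, running times are disregarded, and an
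algorithm has access to an optimal offline solution for the requests released so far.

\subsubsection*{Our results.}

Balig\'acs, Disser, Soheil, and Weckbecker~\cite{wads} proved that the algorithm \lazy{}
of~\cite{waoa} has competitive ratio $\frac32+\sqrt{11/12}\approx2.457$ for the best
choice of its waiting parameter. We improve on this bound, and on all other upper
bounds of~\cite{wads}, with two new algorithms (see Table~\ref{tab:results}).

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}l@{\quad}c@{\quad}c@{\quad}c}
\toprule
metric space & version & lower bound & old upper bound & new upper bound\\
\midrule
\multirow{3}{*}{general}
 & non-preemptive & 2.058~\cite{bds} & 2.457~\cite{wads} & \textbf{2.4} (Thm~\ref{thm:general})\\
 & preemptive & 2.034~\cite{bjelde} & 2.457~\cite{wads} & \textbf{2.215} (Thm~\ref{thm:rewind})\\
 & TSP & 2.034~\cite{bjelde} & 2.414~\cite{bs} & \textbf{2.215} (Thm~\ref{thm:rewind})\\
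\midrule
\multirow{2}{*}{line}
 & non-preemptive & 2.058~\cite{bds} & 2.457~\cite{wads} & \textbf{2.4} (Thm~\ref{thm:general})\\
 & preemptive & 2.034~\cite{bjelde} & 2.414~\cite{bjelde} & \textbf{2.215} (Thm~\ref{thm:rewind})\\
\midrule
\multirow{2}{*}{half-line}
 & non-preemptive & 1.9~\cite{lipmann} & 2.366~\cite{wads} & \textbf{2.333} (Thm~\ref{thm:half})\\
 & preemptive & 1.646~\cite{bdt} & 2.366~\cite{wads} & \textbf{2.215} (Thm~\ref{thm:rewind})\\
\bottomrule
\end{tabular}
\medskip
\caption{Known and new bounds for open online dial-a-ride. The non-preemptive lower
bounds refer to finite capacity.}\label{tab:results}
\end{table}

The first algorithm makes no assumption on the metric space or the capacity.

\begin{theorem}\label{thm:general}
For every capacity $c\in\N\cup\{\infty\}$, the algorithm $\eol(\frac75)$ has
competitive ratio $\frac{12}{5}$ for open online dial-a-ride on general metric spaces.
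\end{theorem}

The instance that limits \lazy{} has two optimal solutions with distant end points. Once
the server has loaded a request and thereby committed to one of them, a new request
appears beyond the end of the other~\cite{waoa}. Waiting longer is not affordable. Our
algorithm recognizes such a pair of solutions in advance and then starts much
\emph{earlier}, possibly along a suboptimal solution. On the half-line $M=\R_{\ge0}$
with $O=0$, the same algorithm works with a smaller parameter.

\begin{theorem}\label{thm:half}
For every capacity $c\in\N\cup\{\infty\}$, the algorithm $\eol(\frac43)$ has
competitive ratio $\frac73$ for open online dial-a-ride on the half-line.
\end{theorem}

The improvement is considerably larger if loading a request does not commit the server.

\begin{theorem}\label{thm:rewind}
On general metric spaces, the algorithm \rew{} has competitive ratio
$\frac{4+\sqrt7}{3}\approx2.215$ for
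\begin{enumerate}[a)]
\item open preemptive online dial-a-ride with any capacity $c\in\N\cup\{\infty\}$,
\item open non-preemptive online dial-a-ride with capacity $c=\infty$,
\item open online TSP.
\end{enumerate}
\end{theorem}

For open online TSP on general metric spaces, the bound $1+\sqrt2$ of Bonifaci and
Stougie~\cite{bs} has remained the best one known (see~\cite{bdt}). Already
Theorem~\ref{thm:general} goes below it, and Theorem~\ref{thm:rewind} closes more than
half of the gap to the lower bound.

The three theorems give the exact competitive ratios of our algorithms. They do not
determine the competitive ratios of the problems, and we prove no new lower bound for
these. On general metric spaces, the optimal ratio now lies between $2.058$ and $2.4$
for the non-preemptive problem with finite capacity, and between $2.034$ and $2.216$ in
the settings of Theorem~\ref{thm:rewind}.

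\subsubsection*{Related work.}

Online TSP was introduced by Ausiello et al.~\cite{ausiello}, and online dial-a-ride by
Ascheuer et al.~\cite{akr} and Feuerstein and Stougie~\cite{fs}. These works settle the
closed version, where the server has to finish in the origin: its competitive ratio on
general metric spaces is $2$.

For the open version, a series of upper bounds was obtained from \textsc{Smartstart}
and its refinements~\cite{birx,bd,bds}. These algorithms are \emph{schedule-based},
which in particular means that they never interrupt a schedule, and Birx~\cite{birx}
showed that no algorithm of this class has a ratio below $2.5$. The algorithm \lazy{} of
Balig\'acs, Disser, Mosis, and Weckbecker~\cite{waoa}, which is related to Lipmann's
\textsc{WaitOrIgnore}~\cite{lipmann}, does interrupt schedules. It was shown to be
$2.618$-competitive in~\cite{waoa} and was analyzed tightly in~\cite{wads}.

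On the line, Bjelde et al.~\cite{bjelde} determined the competitive ratio of open online
TSP and gave a $(1+\sqrt2)$-competitive algorithm for preemptive dial-a-ride. Birx et
al.~\cite{bds} proved that the non-preemptive problem is strictly harder than TSP on the
line. On the half-line, Balig\'acs, Disser, and Thelen~\cite{bdt} recently placed the
ratio of open online TSP between $1.646$ and $1.75$.

Our proofs are self-contained, but several ingredients come from earlier work. From
\lazy{} we take the rule of returning to the origin if it can be reached by $\alpha$
times the current optimum, as well as the case distinction on whether the optimum visits
the server's last end point before or after it collects a new
request~\cite{waoa,wads}. The estimates in Lemma~\ref{lem:ends} essentially appear in
the proofs of Lemmas~5 and~6 of~\cite{wads}. Abandoning a tour while the origin is still
close enough is the idea behind the bound $1+\sqrt2$; see~\cite{bs} and
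also~\cite{birx,bjelde,lipmann}. The new ingredients are the early runs, the rule for
choosing between early and late runs, and the use of the last end point as a substitute
origin to which the server can rewind.

\section{Algorithm description and notation}

We write $\nrm{x}:=d(O,x)$, and $p_t$ for the position of the server at time $t$.
Requests with the same release time are handled together, before anything else happens
at that instant. Requests $(O,O;0)$ are served at once and disregarded.

A \emph{schedule} $P$ for a set $R$ of requests is a feasible offline solution for $R$.
It begins in $O$ at time $0$, respects the release times and the capacity, and ends with
its last delivery. We denote the time of this delivery by $|P|$, its location by $e(P)$,
and the position of $P$ at time $t\le|P|$ by $P(t)$. A schedule for a superset of $R$
can be \emph{restricted} to $R$ by keeping its trajectory, ignoring the other requests,
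and stopping at the last delivery of a request in $R$. By $\opt(t)$ and $\opt(t^-)$, we
denote the optimal cost for the requests released up to time $t$ and strictly before
time $t$, respectively. Note that $\opt(t)\ge t$ if $t$ is a release time.

The following lemma limits how far apart two schedules can end.

\begin{lemma}[cf.~\cite{wads}]\label{lem:ends}
Let $P$ and $P'$ be schedules for the same requests, where $P$ is optimal. Let $L=|P|$,
$w=|P'|$, $e=e(P)$, $e'=e(P')$, and $D=d(e,e')$. Then
\begin{enumerate}[a)]
\item $\nrm{e'}+D\le L$ and $\nrm{e}+D\le w$,
\item $D\le(L+w)/3\le w-L/3$,
\item $D\le w/2\le w-L/2$ on the half-line.
\end{enumerate}
\end{lemma}
\begin{proof}
Both end points are destinations of requests, so each schedule visits the end point of
the other. This gives a). Adding these two inequalities and using
$D\le\nrm e+\nrm{e'}$ and $L\le w$ gives b). On the half-line,
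$D\le\max\{\nrm e,\nrm{e'}\}$, and c) follows from a).\qed
\end{proof}

\subsubsection*{Runs.}
Both algorithms serve requests by replaying a schedule with a delay. The server has a
\emph{base} $B$, where it is located or to which it is moving, and $A$ denotes the time
from which it is available there. Initially, $B=O$ and $A=0$.

A \emph{run} is a triple $(P,\delta,\tau)$, where $P$ is a schedule for all requests
released when the run is planned, $\delta$ is the \emph{delay}, and $\tau$ is the
\emph{lock time}. A run is \emph{current} from its planning until it is completed or
aborted, and it is \emph{locked} at all times $t>\tau$. A released request is
\emph{pending} unless it belongs to the schedule of a completed run.

Let $\sigma$ be the first time at which $P$ loads a pending request, and let
$x=P(\sigma)$ be the starting position of that request. To execute the run, the server
waits in $B$ until the \emph{departure time}
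\[
s:=\delta+\sigma-d(B,x)
\]
and then moves to $x$. From time $\delta+\sigma$ on, it is in $P(t-\delta)$ at time $t$
and copies the actions of $P$ on pending requests. It completes the run in $e(P)$ at
time $C:=\delta+|P|$. The run is \emph{feasible} if $s\ge A$.

The \emph{excess} of the run is $\Delta:=\nrm B+d(B,x)-\sigma$. If the server turns
around at time $t\ge s$ and retraces its path, it is back in $B$ at time $2t-s$, and it
can continue to the origin to arrive there at time
\begin{equation}\label{eq:return}
2t-s+\nrm B=2t-\delta+\Delta.
\end{equation}
Since $\nrm x\le\sigma$, we have
\begin{equation}\label{eq:origin}
\Delta\le0\quad\text{and}\quad s\ge\delta\qquad\text{if }B=O.
\end{equation}

\subsubsection*{The algorithm \eol.}
Algorithm~\ref{alg:eol} has a parameter $\alpha$, and we set
$\gamma:=\alpha(\alpha-1)$. We call each execution of its body a \emph{decision}. Let
$P_0$ be an optimal schedule for the released requests, let $L=|P_0|$, and let
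\[
\zeta:=\min\{L/10,\ \text{earliest release time of a pending request}\}.
\]
By default, the algorithm plans the \emph{late run} $(P_0,\alpha L,\alpha L+\zeta)$.
As $\sigma\ge\zeta$, the server loads nothing before the lock time. The late run is
avoided if $P_0$ has a \emph{rival}, by which we mean a schedule $P_1$ for the released
requests with
\begin{equation}\label{eq:rival}
d(e(P_0),e(P_1))>|P_1|-L+\gamma L+\alpha\zeta.
\end{equation}
This can be tested by going through all orders of loading and unloading. Given a rival
$P_1$ and $j\in\{0,1\}$, we set $\delta_j:=\alpha L-|P_j|+\nrm{e(P_j)}$ and call $P_j$
\emph{admissible} if
\[
\delta_j\ge\max\{A,\ |P_j|-(\alpha-1)L\}.
\]

\begin{algorithm}[t]
\caption{$\eol(\alpha)$}\label{alg:eol}
\emph{upon completing a run, and upon a release unless there is a current run that is
locked (at time $t$):}\;
abort the current run, if any, and let $L\gets\opt(t)$\;
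\eIf{$t+\nrm{p_t}\le\alpha L$}
 {\emph{go home:} $B\gets O$, $A\gets t+\nrm{p_t}$, move to $O$\;}
 {\emph{stay:} $B\gets p_t$, $A\gets t$\;}
\If{some request is pending}{
 $P_0\gets$ an optimal schedule for the released requests\;
 \eIf{$P_0$ has no rival}
  {plan the late run $(P_0,\alpha L,\alpha L+\zeta)$\;}
  {$P_1\gets$ a rival of $P_0$\;
   \eIf{$P_j$ is admissible for some $j\in\{0,1\}$}
    {plan the \emph{early run} $(P_j,\delta_j,\delta_j)$\;}
    {plan the \emph{early run} $(P_0,A,A)$\;}}
}
\end{algorithm}

\subsubsection*{The algorithm \rew.}
In the settings of Theorem~\ref{thm:rewind}, a run can be aborted even when the server
is loaded. To \emph{rewind} a run, the server retraces its path to the base. With
preemption, it undoes on the way all loading and unloading of undelivered requests.
This respects the capacity and puts these requests back at their starting positions.
With $c=\infty$, which includes TSP, it keeps them on board. The requests of an aborted
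run formally remain pending. Later runs skip the actions on requests that have already
been delivered, as well as the loading of requests that are already on board.

Algorithm~\ref{alg:rew} uses the time $H(t)$ by which the server can be in the origin.
If the server has departed on the current run $(P,\delta,\tau)$, it may either rewind
the run or follow it to its end before it moves to $O$, and we set
\[
H(t):=\min\{2t-s+\nrm B,\ C+\nrm{e(P)}\}.
\]
The run counts as aborted on both routes. In all other situations, the server moves to
$O$ via its base, and $H(t):=\max\{A,t\}+\nrm B$.

\begin{algorithm}[t]
\caption{\rew, with $\alpha=\frac{1+\sqrt7}{3}$ and $\beta=\alpha+\frac13$}\label{alg:rew}
\emph{upon a release at time $t$:}\;
$A\gets\max\{A,t\}$\;
\uIf{$H(t)\le\alpha\cdot\opt(t)$}
 {\emph{go home:} move to $O$ along the route attaining $H(t)$, abort the current run,
  if any, and let $A\gets H(t)$, $B\gets O$\;}
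\ElseIf{there is a current run that is not locked}
 {abort it; if the server has departed, rewind it and let $A\gets2t-s$\;}
\BlankLine
\emph{upon completing a run at time $t$:}\;
$B\gets p_t$, $A\gets t$\;
\BlankLine
\emph{after either event, if some request is pending and there is no current run:}\;
$P\gets$ an optimal schedule for the released requests, $L\gets|P|$\;
plan the run $(P,\alpha L,\max\{\beta L,s\})$, where $s$ is its departure time\;
\end{algorithm}

In both algorithms, a release aborts the current run unless that run is locked. This
has the following consequence.

\begin{observation}\label{obs:pending}
Every pending request was released after the lock time of the last completed run.
\end{observation}

On an instance with a single request, both algorithms have cost exactly $1+\alpha$ times
the optimum. It therefore suffices to prove the upper bounds in
Theorems~\ref{thm:general}--\ref{thm:rewind}. All definitions are invariant under
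scaling, which we use to normalize the length of an optimal schedule to~$1$.

\section{Analysis on general metric spaces}\label{sec:general}

In this section, we prove Theorem~\ref{thm:general}. To prepare for
Theorem~\ref{thm:half}, we prove Lemmas~\ref{lem:late}--\ref{lem:arrival} in two
settings at once:
\begin{enumerate}[(A)]
\item[(G)] $M$ is arbitrary, $\alpha=7/5$, and $\gamma=14/25$;
\item[(H)] $M$ is the half-line, $\alpha=4/3$, and $\gamma=4/9$.
\end{enumerate}

\begin{definition}\label{def:safe}
Consider a run with lock time $\tau$ that ends in $e$ at time $C$. Let $R$ be the set of
requests released when it is planned, and let $L$ be the optimal cost for $R$. The run
is \emph{safe} if
\begin{enumerate}[a)]
\item $C\le(1+\alpha)L$,
\item $C+d(e,Q(\tau))\le\tau+\alpha|Q|$ for every schedule $Q$ for a superset of $R$
with $|Q|\ge\tau$,
\item $\nrm e\le\frac34\tau$ and $C+\nrm e\le\frac52\alpha\tau$.
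\end{enumerate}
\end{definition}

Property a) is the competitive ratio. Property b) says that, after the run, the server
can join any future optimum $Q$ at the point $Q(\tau)$ with a delay of at most
$\alpha|Q|$. Property c) ensures that the server can go home if the optimum grows a lot.

We first deal with late runs.

\begin{lemma}\label{lem:late}
If $P_0$ has no rival, the late run is safe. If $\zeta=L/10$, then $P_0$ has no rival.
\end{lemma}
\begin{proof}
Let $L=1$ and $e=e(P_0)$, so that $C=1+\alpha$ and $\tau=\alpha+\zeta\ge4/3$. Property
a) is clear, and c) follows from $\nrm e\le1$ and $\alpha+2\le\frac52\alpha^2$.

For b), let $w$ and $e'$ be the length and the end point of the restriction of $Q$ to
$R$. Then $d(e,Q(\tau))\le d(e,e')+|\tau-w|$. If $w\le\tau$, we use that this
restriction is not a rival and obtain
\[
C+d(e,Q(\tau))\le(1+\alpha)+(w-1+\gamma+\alpha\zeta)+(\tau-w)
=\tau+\alpha\tau\le\tau+\alpha|Q|.
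\]
If $w>\tau$, Lemma~\ref{lem:ends}b) and $\tau\ge\alpha\ge4/3$ give
\[
C+d(e,Q(\tau))\le1+\alpha+\frac{1+w}{3}+w-\tau\le\frac43+\frac43w\le\tau+\alpha|Q|.
\]
Finally, $\gamma+\alpha/10$ equals $7/10>2/3$ in setting (G) and $26/45>1/2$ in setting
(H). For $\zeta=1/10$, inequality~\eqref{eq:rival} thus contradicts
Lemma~\ref{lem:ends}b) or c).\qed
\end{proof}

Next, suppose that $P_1$ is a rival of $P_0$. In this situation, we let $L=1$ and write
\[
e_j:=e(P_j),\quad a_j:=\nrm{e_j},\quad w_j:=|P_j|,\quad\lambda:=w_1-1\ge0,\quad
D:=d(e_0,e_1).
\]
By \eqref{eq:rival} and Lemma~\ref{lem:ends}a),
\begin{equation}\label{eq:basic}
D>\lambda+\gamma+\alpha\zeta,\qquad a_1+D\le1,\qquad a_0+D\le1+\lambda.
\end{equation}
In particular, $a_0,a_1<1-\gamma\le5/9$. If a request with starting position $z$ has
been released at time $t'$, both schedules visit $z$ at time $t'$ or later. Hence,
$d(z,e_j)\le w_j-t'$ and $D\le2+\lambda-2t'$. Every release time $t'$ so far therefore
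satisfies
\begin{equation}\label{eq:release}
t'<1-\frac{\gamma+\alpha\zeta}{2}.
\end{equation}

\begin{lemma}\label{lem:early}
Let $j\in\{0,1\}$ and $\delta\ge\max\{\delta_j,\,w_j+1-\alpha\}$. Then the run
$(P_j,\delta,\delta)$ has property c) of Definition~\ref{def:safe}. If a schedule $Q$
violates property b), then $Q$ visits $e_j$ only before time $\delta$, and
$\alpha|Q|<w_j+\delta-a_j$. If $P_j$ is admissible, the run $(P_j,\delta_j,\delta_j)$
is safe.
\end{lemma}
\begin{proof}
Recall that $\delta_j=\alpha-w_j+a_j$. Adding the two lower bounds on $\delta$ gives
$2\delta\ge1+a_j\ge\frac83a_j$, i.e., $a_j\le\frac34\delta$. Since $\delta\ge2-\alpha$,
we have $w_j\le\delta+\alpha-1\le\delta/(2-\alpha)$. Thus, in both settings,
\[
C+a_j=\delta+w_j+a_j\le\Bigl(\frac74+\frac1{2-\alpha}\Bigr)\delta\le\frac52\alpha\delta .
\]
Property b) reads $w_j+d(e_j,Q(\delta))\le\alpha|Q|$. We know that $|Q|\ge1$ and that
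$Q$ visits $e_j$. If it does so at time $\delta$ or later, then
\[
w_j+d(e_j,Q(\delta))\le w_j+|Q|-\delta\le\alpha-1+|Q|\le\alpha|Q|.
\]
A violating schedule hence visits $e_j$ only at times in $[a_j,\delta)$, and so
\[
\alpha|Q|<w_j+d(e_j,Q(\delta))\le w_j+\delta-a_j.
\]
If $P_j$ is admissible, we may take $\delta=\delta_j$. Then the right-hand side equals
$\alpha$, so no schedule violates b). Moreover, $C=\alpha+a_j\le\alpha+1$.\qed
\end{proof}

We call a decision \emph{correct} if the run planned in it, if any, has the following
properties. It is feasible and safe, and if it is aborted at a time $t'$ after the
server has departed, then it is a late run, the server is empty, and
\begin{equation}\label{eq:abort}
t'+\nrm{p_{t'}}\le\alpha t'.
\end{equation}
We show by induction that all decisions are correct. From now on, we consider a decision
at time $t$ and assume that all earlier ones were correct.

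The server goes home in the first decision. By \eqref{eq:abort}, it also goes home
whenever it aborts a run on which it has departed. If it goes home and does not depart
before the next decision, at a release time $t'$, then it goes home again, because
$t'+\nrm{p_{t'}}=\max\{A,t'\}\le\alpha\cdot\opt(t')$. Consequently, the server can only
stay if it has completed a run and has not moved since.

\begin{lemma}\label{lem:stay}
Assume that the server stays and that some request is pending. Let $\tau$ be the lock
time of the last completed run. Then $L<\frac52\tau$, the schedule $P_0$ has no rival,
and the late run is feasible. Its excess satisfies $\Delta\le L/2$, and $\Delta\le2L/7$
on the half-line.
\end{lemma}
\begin{proof}
Let the last completed run end in $e$ at time $C$. Then $B=e$, and either $t=C$, or $t$
is a release time and $t\le L$. If $L\ge\frac52\tau$, property c) gives
$C+\nrm e\le\alpha L$ and $L+\nrm e\le\frac{13}{10}L\le\alpha L$, so the server would
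have gone home. Hence, $\tau>\frac25L$. Observation~\ref{obs:pending} yields
$\tau<\sigma\le L$ and $\zeta=L/10$, so there is no rival by Lemma~\ref{lem:late}.

Property b) for $Q=P_0$ gives
\[
C+d(e,x)\le C+d(e,P_0(\tau))+\sigma-\tau\le\sigma+\alpha L,
\]
that is, $s\ge C$. The schedule $P_0$ visits $e$. If it does so by time $\sigma$, then
$\nrm e+d(e,x)\le\sigma$, and so $s\ge\alpha L$ and $\Delta\le0$. Otherwise,
$d(e,x)\le L-\sigma$, and so
\[
s\ge(\alpha-1)L+2\sigma\ge L\qquad\text{and}\qquad
\Delta\le\nrm e+L-2\sigma\le L-\tfrac54\tau\le\tfrac12L.
\]
In both cases, $s\ge\max\{C,L\}\ge t=A$.

On the half-line, $\Delta=e+|e-x|-\sigma\le\max\{x-\sigma,2e-\sigma\}\le\tau/2$. In the
second case above, this gives
$\Delta\le\frac27(L-\frac54\tau)+\frac57\cdot\frac\tau2=\frac27L$.\qed
\end{proof}

These bounds on the excess are small enough for the server to abort a late run.

\begin{lemma}\label{lem:abort}
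If $P_0$ has no rival, the decision is correct.
\end{lemma}
\begin{proof}
The late run is safe by Lemma~\ref{lem:late}. If the server goes home,
\eqref{eq:origin} gives $s\ge\alpha L\ge A$ and $\Delta\le0$. Together with
Lemma~\ref{lem:stay}, this shows that the run is always feasible, with $\Delta\le L/2$
in setting (G) and $\Delta\le2L/7$ in setting (H).

Suppose that it is aborted at time $t'$ after departure. Then
$t'\le\alpha L+\zeta\le\alpha L+\sigma$, so nothing has been loaded yet. By
\eqref{eq:return} and $t'\le(\alpha+\frac1{10})L$,
\[
t'+\nrm{p_{t'}}\le2t'-\alpha L+\Delta
\le\alpha t'+\Bigl((2-\alpha)\bigl(\alpha+\tfrac1{10}\bigr)-\alpha\Bigr)L+\Delta .
\]
The coefficient of $L$ is $-1/2$ in setting (G) and $-17/45<-2/7$ in setting (H). This
proves~\eqref{eq:abort}.\qed
\end{proof}

An early run requires the server to be in the origin early. The next lemma describes
what can keep it from being there.

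\begin{lemma}\label{lem:arrival}
If $P_0$ has a rival, the server goes home, and one of the following holds:
\begin{enumerate}[(i)]
\item $A\le(2-\alpha)L$;
\item $A=t$, and $t$ is a release time;
\item there is a release time $t_1\le t$ with $A\le t_1+\zeta$ and
$\opt(t_1^-)\le t_1/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The server goes home by Lemma~\ref{lem:stay}. By Lemma~\ref{lem:late}, we have
$\zeta<L/10$, so $\zeta$ is the earliest release time of a pending request. If a run has
been completed, let $\tau$, $C$, and $e$ belong to the last such run. Then
$\tau<\zeta<L/10$ by Observation~\ref{obs:pending}.

Consider the earliest decision in which the server went home and after which it has not
departed on a run, and let $t_1\le t$ be its time. We have
$A=\max\{t,\,t_1+\nrm{p_{t_1}}\}$. If $A>t_1+\nrm{p_{t_1}}$, then $A=t>t_1$, the present
decision was caused by a release, and (ii) holds. So let $A=t_1+\nrm{p_{t_1}}$.

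If the decision at $t_1$ is the very first one, then $A=t_1=t$, and (ii) holds. If it
was caused by the completion of a run, then
$A=C+\nrm e\le\frac52\alpha\tau<\frac{7}{20}L$. This implies (i), as
$2-\alpha\ge\frac35$. Otherwise, it was caused by a release, and the optimal cost in the
preceding decision was $L_1:=\opt(t_1^-)$. There are two cases.

\emph{Case 1: The server stayed in the preceding decision.} If no request was pending
then, we have $t_1=\zeta<L/10$. Otherwise, Lemma~\ref{lem:stay} shows that
$L_1<\frac52\tau<L/4$ and that a late run was planned. This run was not locked at time
$t_1$, so $t_1\le(\alpha+\frac1{10})L_1$. Either way, $t_1<\frac38L$. If the server had
not departed by time $t_1$, then $A=t_1+\nrm e<\frac38L+\frac3{40}L$. If it had, then
$A\le\alpha t_1<\frac{21}{40}L$ by~\eqref{eq:abort}. Both bounds imply~(i).

\emph{Case 2: The server went home in the preceding decision.} By the choice of $t_1$,
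it then departed from $O$ on a run that was aborted at time $t_1$. This was a late run,
with departure time at least $\alpha L_1$ and lock time at most $\alpha L_1+\zeta$.
Hence, $\alpha L_1\le t_1$ and $\nrm{p_{t_1}}\le t_1-\alpha L_1\le\zeta$, which
gives~(iii).\qed
\end{proof}

One case is left, and it is the one that determines the value $\alpha=7/5$.

\begin{lemma}\label{lem:exception}
In setting (G), let $P_1$ be a rival of $P_0$, and assume that neither schedule is
admissible. Then the run $(P_0,A,A)$ is safe.
\end{lemma}
\begin{proof}
Let $L=1$, $\epsilon:=\max\{A-\frac35,0\}$, and $\mu:=\max\{\epsilon,\lambda\}$. That
neither schedule is admissible means
\begin{equation}\label{eq:inadm}
a_0<\tfrac15+\epsilon\qquad\text{and}\qquad a_1<\tfrac15+\lambda+\mu .
\end{equation}
By \eqref{eq:basic} and the triangle inequality, $\frac{14}{25}+\lambda<D\le a_0+a_1$
and $2D\le a_0+a_1+D\le1+a_0$. With \eqref{eq:inadm}, these two estimates yield
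\[
\epsilon+\mu>\tfrac4{25}\qquad\text{and}\qquad\lambda<\tfrac1{25}+\tfrac\epsilon2 .
\]
For $\epsilon\le\frac2{25}$, the second inequality would give $\mu\le\frac2{25}$, which
contradicts the first. So $\epsilon>\frac2{25}$, and the second inequality gives
$\mu=\epsilon$. We record that
\begin{equation}\label{eq:eps}
A=\tfrac35+\epsilon,\qquad\epsilon>\tfrac2{25},\qquad a_0\ge D-a_1>\tfrac9{25}-\epsilon .
\end{equation}
Let $r_j$ be the request that $P_j$ delivers last. Its destination is $e_j$.

\smallskip\noindent
\emph{Claim: $A=t$, and $t$ is a release time.}

By \eqref{eq:eps}, alternative (i) of Lemma~\ref{lem:arrival} fails. Suppose that (iii)
holds. Then $t_1\ge A-\frac1{10}>\frac{11}{25}$. The schedule $P_0$ delivers $r_1$ by
time $1-D<\frac{11}{25}$, and $P_1$ delivers $r_0$ by time $1+\lambda-D<\frac{11}{25}$.
So both requests were released before $t_1$, and $D\le\opt(t_1^-)\le t_1/\alpha$. By
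\eqref{eq:release}, we have $t_1<\frac{18}{25}$. Thus, $D<\frac{18}{35}<\frac{14}{25}$,
which contradicts~\eqref{eq:basic}. This leaves alternative (ii) and proves the claim.

\smallskip
Let $r$ be a request released at time $A$, and let $z$ be its starting position. From
\eqref{eq:release} and the fact that $P_0$ serves $r$, we get
\begin{equation}\label{eq:z}
\epsilon<\tfrac3{25}\qquad\text{and}\qquad h:=d(z,e_0)\le1-A=\tfrac25-\epsilon .
\end{equation}
The run $(P_0,A,A)$ has property a), as $A\le\alpha$. By \eqref{eq:inadm}, we have
$A>\frac25+a_0=\delta_0$, so Lemma~\ref{lem:early} applies with $j=0$ and $\delta=A$ and
gives property c).

Suppose that a schedule $Q$ violates b). With $u:=Q(A)$, this means
\begin{equation}\label{eq:violate}
d(e_0,u)>\alpha|Q|-1\ge\tfrac25 .
\end{equation}
By Lemma~\ref{lem:early}, \eqref{eq:eps}, and \eqref{eq:z}, we have
$\alpha|Q|<1+A-a_0<\frac{31}{25}+2\epsilon<\frac{37}{25}$, i.e., $|Q|<\frac{37}{35}$.
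The same lemma shows that $Q$ delivers $r_0$ before time $A$, and hence by time
$A-d(e_0,u)<\frac8{25}<D$. It follows that $Q$ delivers $r_1$ after $r_0$.

If $Q$ delivers $r_1$ before it loads $r$, it visits $e_0,e_1,z$ in this order, and
\[
|Q|\ge a_0+D+(D-h)
>\bigl(\tfrac9{25}-\epsilon\bigr)+\tfrac{28}{25}-\bigl(\tfrac25-\epsilon\bigr)
=\tfrac{27}{25}>\tfrac{37}{35},
\]
a contradiction. Otherwise, $Q$ visits $u,z,e_1$ in this order from time $A$ on, and
\eqref{eq:eps}--\eqref{eq:violate} give
\begin{align*}
|Q|&\ge A+(d(e_0,u)-h)+(D-h)\\
&>\tfrac35+\epsilon+\alpha|Q|-1+\tfrac{14}{25}-2\bigl(\tfrac25-\epsilon\bigr)\\
&=\alpha|Q|-\tfrac{16}{25}+3\epsilon>\alpha|Q|-\tfrac25\ge|Q|,
\end{align*}
again a contradiction.\qed
\end{proof}

We can now complete the induction.

\begin{proof}[of Theorem~\ref{thm:general}]
Consider a decision in which a run is planned, and assume that all earlier decisions
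were correct. If $P_0$ has no rival, the decision is correct by Lemma~\ref{lem:abort}.
Otherwise, the server goes home by Lemma~\ref{lem:arrival} and plans an early run with
$\tau=\delta\ge A$. By \eqref{eq:origin}, we have $s\ge\delta$, so this run is feasible
and cannot be aborted after departure. It is safe by Lemma~\ref{lem:early} or
Lemma~\ref{lem:exception}.

Thus, all decisions are correct. The first run that is planned once all requests have
been released is never aborted and serves all remaining requests. As it is safe, it ends
by $1+\alpha=12/5$ times the optimal cost.\qed
\end{proof}

\section{Analysis on the half-line}

Lemma~\ref{lem:exception} is the only step of Section~\ref{sec:general} that was
restricted to setting (G). On the half-line, the situation it covers does not occur.

\begin{lemma}\label{lem:half}
In setting (H), let $P_1$ be a rival of $P_0$ in a decision that is preceded only by
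correct decisions. Then $P_0$ or $P_1$ is admissible.
\end{lemma}
\begin{proof}
Let $L=1$. By \eqref{eq:release}, all release times so far are smaller than
$\frac79-\frac23\zeta$. Each alternative of Lemma~\ref{lem:arrival} thus implies
$A<\frac79+\frac13\zeta$. Choose $j$ with $a_j=\max\{a_0,a_1\}$. On the half-line, we
have $a_j\ge D$, and \eqref{eq:basic} gives
\[
\delta_j\ge\tfrac13-\lambda+D>\tfrac79+\tfrac43\zeta>A .
\]
It remains to check that $\delta_j\ge w_j-\frac13$. This is clear for $j=0$. For $j=1$,
we have $2D\le a_1+D\le1$. Hence, $\lambda<\frac12-\frac49=\frac1{18}$ and
$w_1-\frac13<\frac{13}{18}<\frac79$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:half}]
We repeat the proof of Theorem~\ref{thm:general} in setting (H). By
Lemma~\ref{lem:half}, every early run uses an admissible schedule, so it is safe by
Lemma~\ref{lem:early}. The resulting ratio is $1+\alpha=7/3$.\qed
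\end{proof}

\section{Analysis with preemption or unbounded capacity}

We turn to \rew{} and Theorem~\ref{thm:rewind}. In this section,
$\alpha=\frac{1+\sqrt7}{3}\approx1.215$ and $\beta=\alpha+\frac13\approx1.549$. From
$3\alpha^2=2\alpha+2$, we obtain
\begin{equation}\label{eq:ident}
(2-\alpha)\beta=\alpha,\qquad\alpha\beta=\alpha+\tfrac23,\qquad
\alpha(\alpha-1)=1-\tfrac{\alpha^2}{2}=\tfrac{2-\alpha}{3}.
\end{equation}
The first identity gives
\begin{equation}\label{eq:beta}
2t-\alpha L\le\alpha t\qquad\text{for all }t\le\beta L,
\end{equation}
which makes it affordable to rewind until time $\beta L$. The second one will make it
affordable to finish a run from time $\beta L$ on.

Every completed run ends at time $(1+\alpha)L$ by construction, so our task is to show
that all runs are feasible. We prove by induction over the planned runs that
\begin{equation}\label{eq:inv}
s\ge A\qquad\text{and}\qquad\Delta\le(\alpha-1)L .
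\end{equation}

\begin{lemma}\label{lem:rewhome}
A run satisfies \eqref{eq:inv} if, when it is planned, no run has been completed yet or
the server has gone home since the last completion.
\end{lemma}
\begin{proof}
A run that is planned right after going home has $B=O$ and $A\le\alpha L$, so it
satisfies \eqref{eq:inv} by~\eqref{eq:origin}. The server goes home at the first release.
It remains to see that a run planned right after going home can only be aborted by going
home. This is clear once the run is locked, so consider a release at an earlier time
$t$. If the server has not departed, then $H(t)=\max\{A,t\}\le\alpha\cdot\opt(t)$. If it
has, then $s<t\le\beta L$, and $H(t)\le2t-\alpha L\le\alpha t\le\alpha\cdot\opt(t)$ by
\eqref{eq:return}, \eqref{eq:origin}, and~\eqref{eq:beta}.\qed
\end{proof}

For the rest of the section, consider a moment at which a run is planned and
Lemma~\ref{lem:rewhome} does not apply, and assume \eqref{eq:inv} for all earlier runs.
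We scale so that the schedule of the last completed run has length $1$. Let $R$ be its
set of requests and $e$ its end point. This run ended at time $\alpha+1$, and the base
has been $e$ ever since. By Observation~\ref{obs:pending}, all pending requests were
released after time $\beta$ and after the departure of this run. None of them made the
server go home. We set
\[
a:=\nrm e\le1,\qquad m:=\max\{a,\tfrac13\},\qquad X:=(\alpha-1)\bigl(1+\tfrac32a\bigr),
\]
and note that
\begin{equation}\label{eq:X}
X\le\tfrac92(\alpha-1)\,m\le m .
\end{equation}

Our aim is to show that $e$ is as good a base as the origin. We begin by bounding how
far from $e$ a schedule can be.

\begin{lemma}\label{lem:rewdist}
Let $Q$ be a schedule for a superset of $R$, and let $\beta\le\sigma\le|Q|$. Then
\begin{enumerate}[a)]
\item $d(e,Q(\sigma))\le\max\{\sigma-a,\ |Q|-\sigma\}$,
\item $d(e,Q(\sigma))\le\max\{\sigma-\frac13,\ 1+|Q|-\sigma\}$,
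\item $d(e,Q(\sigma))\le|Q|-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The schedule $Q$ visits $e$ at some time in $[a,|Q|]$, which gives a). For b), let $w$
and $e'$ be the length and the end point of the restriction of $Q$ to $R$, so that
$d(e,Q(\sigma))\le d(e,e')+|\sigma-w|$. By Lemma~\ref{lem:ends}, we have
$d(e,e')\le w-\frac13$ and $d(e,e')\le1$. We use the first bound if $w\le\sigma$ and the
second one if $w>\sigma$. Part c) follows from a), b), and $\frac43\le\sigma\le|Q|$.\qed
\end{proof}

The next lemma is the key step. A request that does not send the server home cannot
have raised the optimum much above its release time, so it has to be close to~$e$.

\begin{lemma}\label{lem:rewclose}
Every pending request, with starting position $x$ and release time $t$, satisfies
\begin{equation}\label{eq:close}
d(e,x)\le t+X-m .
\end{equation}
Every run planned since the last completion, including the present one, satisfies
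$s\ge\alpha L$ and $\Delta\le X$, where $L$ is the length of its schedule.
\end{lemma}
\begin{proof}
If \eqref{eq:close} holds for all requests that are pending when a run is planned, then
the first of them to be loaded has $d(e,x)\le\sigma+X-m$. By \eqref{eq:X} and $a\le m$,
this gives $s\ge\alpha L$ and $\Delta\le X$.

We prove \eqref{eq:close} by induction over the release times $t$. It suffices to show
that
\begin{equation}\label{eq:H}
H(t)\le\alpha(t+X).
\end{equation}
Indeed, the server did not go home at time $t$, so \eqref{eq:H} implies $\opt(t)<t+X$.
Then \eqref{eq:close} follows from Lemma~\ref{lem:rewdist}c), applied to an optimal
schedule for the requests released up to time $t$. Note that \eqref{eq:ident} gives
\[
\alpha X=1-\tfrac{\alpha^2}{2}+\bigl(1-\tfrac\alpha2\bigr)a .
\]
We distinguish what the server was doing at time $t$.

\emph{Case 1: It was executing the last completed run.} By \eqref{eq:inv}, the excess of
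this run is at most $\alpha-1$, so \eqref{eq:return} gives $H(t)\le2t-1$. We also have
$H(t)\le\alpha+1+a$. A convex combination of the two bounds yields
\[
H(t)\le\tfrac\alpha2(2t-1)+\bigl(1-\tfrac\alpha2\bigr)(\alpha+1+a)=\alpha t+\alpha X .
\]

\emph{Case 2: It was waiting in $e$.} Then $t\ge\alpha+1$ and $H(t)=t+a$, so
\[
H(t)-\alpha(t+X)\le a-(\alpha^2-1)-\alpha X=\tfrac\alpha2(a-\alpha)\le0 .
\]

\emph{Case 3: It was executing a later run, or rewinding one.} Let $L$ and $\Delta$
belong to this run. It was aborted without going home, so it was not locked at the first
release after its planning. Let $t'\le t$ be the time of that release. Since the server
had departed, $t'\le\beta L$. The run was planned before time $t$, so $\Delta\le X$ by
induction. Now \eqref{eq:return} and \eqref{eq:beta} give
\[
H(t)\le2t'-\alpha L+\Delta\le\alpha t'+X\le\alpha(t+X).
\]
This proves \eqref{eq:H} in all cases.\qed
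\end{proof}

\begin{lemma}\label{lem:rewaway}
The run being planned satisfies \eqref{eq:inv}.
\end{lemma}
\begin{proof}
The time $A$ is a release time, the end of a rewinding, or the completion time
$\alpha+1$. In the first case, $A\le L$. In the second case, let the rewound run have a
schedule of length $L'$ and departure time $s'$, and let $t'\le\beta L'$ be the release
time at which it was aborted. Lemma~\ref{lem:rewclose} and \eqref{eq:beta} give
\[
A=2t'-s'\le2t'-\alpha L'\le\alpha t'\le\alpha L .
\]
In both cases, $s\ge\alpha L\ge A$ by Lemma~\ref{lem:rewclose}. In the third case, we
use Lemma~\ref{lem:rewdist}b), $\beta\le\sigma\le L$, and \eqref{eq:ident} to obtain
\begin{align*}
s=\alpha L+\sigma-d(e,x)
&\ge\min\bigl\{\alpha L+\tfrac13,\ (\alpha-1)L+2\sigma-1\bigr\}\\
&\ge\min\bigl\{\alpha\beta+\tfrac13,\ (\alpha+1)\beta-1\bigr\}
=\min\{\alpha+1,\,2\alpha\}=A .
\end{align*}

It remains to bound the excess. If $L\ge\frac52$, Lemma~\ref{lem:rewclose} gives
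$\Delta\le X\le\frac52(\alpha-1)\le(\alpha-1)L$. If $L<\frac52$, then
$(2-\alpha)L<2<2\beta-1$, and Lemma~\ref{lem:rewdist}a) gives
\[
\Delta=a+d(e,x)-\sigma\le\max\{0,\ 1+L-2\beta\}\le(\alpha-1)L .
\]
So \eqref{eq:inv} holds.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rewind}]
By Lemmas~\ref{lem:rewhome} and~\ref{lem:rewaway} and induction, every planned run is
feasible. The first run that is planned once all requests have been released is never
aborted and serves all remaining requests. It ends at $1+\alpha=\frac{4+\sqrt7}{3}$
times the optimal cost. Apart from the possibility to rewind a run, the argument used no
property of the setting, so it proves a), b), and c).\qed
\end{proof}

\end{document}
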